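\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Wrapping number and crossing changes]{On the behavior of the wrapping number under crossing changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmCross}{Theorem~\ref{thm:Crossing}}
\newtheorem*{thmSing}{Theorem~\ref{thm:Singular}}
\newtheorem*{thmTwist}{Theorem~\ref{thm:Twist}}
\newtheorem*{thmDist}{Theorem~\ref{thm:Distance}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\area}{\operatorname{area}}

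\begin{document}

\begin{abstract}
A conjecture of Grigsby, recorded in \cite{Martin}, asserts that annular Khovanov homology detects the wrapping number of a link in a solid torus. It predicts that the wrapping number responds to a crossing change as the Seifert genus does in the work of Scharlemann--Thompson \cite{ST}. We prove this prediction unconditionally: a crossing change that lowers the wrapping number can be performed in the complement of a minimal meridional disk. More generally, two rational fillings of a Conway sphere that both lower the wrapping number have distance at most one. The proof compares punctured disks at the top of a tower of infinite cyclic covers. The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}

Let $L\subset S^1\times D^2$ be a link. Its \emph{wrapping number}, $w(L)$, is the least number of points in which it meets a meridional disk. The annular Khovanov homology, $\AKh(L)$, of Asaeda--Przytycki--Sikora \cite{APS} carries an annular grading, and the largest annular grading in its support satisfies $\deg\AKh(L)\le w(L)$. Throughout, we take coefficients in a fixed field. Hoste--Przytycki conjectured in \cite{HP} that $w(L)$ is already detected by the Kauffman bracket, and Ren \cite{Ren} has recently found a counterexample. Grigsby's \emph{categorified wrapping number conjecture} \cite[Conj.~1.2]{Martin} is the weaker assertion
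\begin{equation}\label{eqn:Conj}
\deg\AKh(L)=w(L).
\end{equation}
The evidence for it comes from:
\begin{itemize}
\item diagrammatic arguments for particular families of links \cite{HP,Martin,Ren}, and
\item spectral sequences from $\AKh(L)$ to sutured Floer homology theories, due to Roberts \cite{Roberts}, Grigsby--Wehrli \cite{GW}, and Xie--Zhang \cite{XZ}.
\end{itemize}
The sutured theories detect Thurston norms, which minimize over surfaces of every genus, and these can be much smaller than the wrapping number. For instance, $k$ parallel copies of the Whitehead pattern have wrapping number $2k$ but miss a meridional surface of genus one.

Since $\AKh$ satisfies a skein exact sequence, the conjecture has purely topological consequences. Let $L_+,L_-$ differ at one crossing, and let $L_0,L_\infty$ be the two smoothings there. Then \eqref{eqn:Conj} implies (see Lemma \ref{lem:Vanish})
\begin{equation}\label{eqn:Skein}
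\max\{w(L_0),w(L_\infty)\}\le\max\{w(L_+),w(L_-)\}.
\end{equation}
For Seifert surfaces and the oriented smoothing, the corresponding statement is part of a theorem of Scharlemann--Thompson \cite{ST}, which rests on Gabai's theorem on the Thurston norm under Dehn filling \cite{Gabai}. That argument does not apply to the wrapping number, because cutting and pasting disks creates genus. To our knowledge, \eqref{eqn:Skein} has been open. We prove:

\begin{thmCross}(Crossing changes)
Let $L_+,L_-\subset S^1\times D^2$ differ by a crossing change in a ball $B$. Then some meridional disk misses $B$ and meets $L_\pm$ in exactly $\max\{w(L_+),w(L_-)\}$ points. In particular, \eqref{eqn:Skein} holds.
\end{thmCross}

\begin{thmSing}(Resolving double points)
Let $G$ be a singular link in a handlebody, and let $\gamma_1,\ldots,\gamma_m$ be disjoint meridians of the handlebody. Then the double points of $G$ can be resolved into crossings so that the resulting link, $L$, satisfies $w(L,\gamma_i)=w(G,\gamma_i)$ for every $i$.
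\end{thmSing}

Here $w(G,\gamma)$ is the least number of points in which $G$ meets a disk bounded by $\gamma$ and missing the double points.

\begin{thmTwist}(Twisting)
For $n\in\Z$, let $L_n\subset S^1\times D^2$ be obtained by inserting $n$ half-twists in two strands of a link, and let $L_\infty$ be obtained by inserting a cap and a cup instead. Suppose $|m-n|\ge2$.
\begin{enumerate}
\item If \eqref{eqn:Conj} holds for $L_m$ and $L_n$, then it holds for $L_j$ for all but at most one $j\in\Z\cup\{\infty\}$.
\item If $w(L_m)<w(L_n)$ and \eqref{eqn:Conj} holds for $L_n$, then it holds for every $L_j$ with $j\ne m$.
\end{enumerate}
\end{thmTwist}

All three are deduced from one statement about slopes on a Conway sphere. Let $\gamma$ be a curve on the boundary of the ambient manifold. We call a slope \emph{degenerate} for $\gamma$ if, once the Conway ball is filled by the rational tangle of that slope, $\gamma$ bounds a disk with fewer punctures than every such disk missing the ball (Definition \ref{defn:Degenerate}).

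\begin{thmDist}
Let $(M,B,T)$ be as in Notation \ref{not:Setup}, and let $\gamma_1,\gamma_2\subset\partial M$ be spanning curves that are disjoint or equal. If $r_i$ is degenerate for $\gamma_i$, $i=1,2$, then $\Delta(r_1,r_2)\le1$.
\end{thmDist}

Thus at most three slopes are degenerate, however large the wrapping number. For unpunctured surfaces and Dehn filling, the analogous bounds are due to Wu \cite{Wu} (disks) and Gordon--Luecke \cite{GL} (spheres).

We stress what is not proved here. We do not settle the conjecture \eqref{eqn:Conj}. Nor do we exclude two degenerate slopes at distance one, so the unoriented skein inequality $w(L_+)\le\max\{w(L_0),w(L_\infty)\}$, which the conjecture also predicts, remains open.

The proof uses graphs of intersection, following Scharlemann \cite{Sch1,Sch2} and Culler--Gordon--Luecke--Shalen \cite{CGLS}. The faces that yield contradictions in those papers are harmless when they are punctured, and we have no bound on the number of punctures. We therefore pass to a tower of infinite cyclic covers, a device Howie \cite{Howie81} used to solve equations over locally indicable groups. At the top of the tower, cutting and pasting produces disks, and minimality limits the number of punctures available to such faces.

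The remaining sections proceed as follows:
\begin{itemize}
\item Section \ref{sec:Notation} sets notation and recalls two classical facts.
\item Section \ref{sec:Graphs} introduces the graphs of intersection and builds the tower.
\item Section \ref{sec:Degenerate} contains the proof of the distance bound (Theorem \ref{thm:Distance}).
\item Section \ref{sec:Moves} deduces Theorems \ref{thm:Crossing}, \ref{thm:Singular}, and \ref{thm:Twist}.
\end{itemize}

\section{Notation and Conventions}\label{sec:Notation}

We work in the PL category. All $3$--manifolds are orientable, and all intersections are transverse.

\begin{notation}\label{not:Setup}
Let $M\subset S^3$ be a compact, connected $3$--manifold and $B\subset\Int M$ a ball. Put $S=\partial B$ and $X=M-\Int B$. Let $T\subset X$ be a compact, properly embedded $1$--manifold meeting $S$ in four points, the \emph{punctures}, and meeting each component of $\partial M$ in an even number of points.
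\end{notation}

A \emph{slope} is an isotopy class of simple closed curves in $S-T$ with two punctures on each side. The \emph{distance}, $\Delta(r,s)$, is half the geometric intersection number. We denote by $T_r\subset M$ the union of $T$ with the rational tangle in $B$ whose strands are separated by a disk with boundary of slope $r$. We denote by $\kappa_r$ the standard arc in $B$ joining these strands and meeting that disk once. The two crossings have slopes at distance $2$.

Every component of $S^3-\Int M$ has connected boundary, so $T_r$ extends to a closed link in $S^3$. Hence a closed surface mapped into $M$ meets $T_r$ an even number of times.

\begin{definition}\label{defn:Degenerate}
A simple closed curve $\gamma\subset\partial M-T$ is \emph{spanning} if it bounds a properly embedded disk in $M$. Let $w_r(\gamma)$ be the minimum of $|D\cap T_r|$ over all such disks $D$, and $w_*(\gamma)$ the minimum over those missing $B$. Then $w_r(\gamma)\le w_*(\gamma)$, and we say that $r$ is \emph{degenerate} for $\gamma$ if the inequality is strict.
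\end{definition}

\begin{definition}
A \emph{singular disk} for $\gamma$ is a proper map of a disk to $M$ taking the boundary homeomorphically to $\gamma$. Given $r$, its \emph{area} is its number of intersections with $T_r$, and its \emph{passages} are its intersections with $\Int\kappa_r$. An embedded disk is \emph{$r$--minimal} if it minimizes (area, number of passages), lexicographically, among embedded disks bounded by $\gamma$.
\end{definition}

The next lemma is a combinatorial form of the least-area Dehn's lemma of Meeks--Yau \cite{MY}.

\begin{lemma}\label{lem:Dehn}
Let $P$ be $r$--minimal. Any singular disk for $\partial P$ with fewer passages than $P$ has area at least $\area(P)+2$.
\end{lemma}

\begin{proof}
Give $\kappa_r$ weight $1$ and $T_r$ weight $W>0$. We claim that for any singular disk $f$ there is an embedded disk of no greater weight. Put $f$ in general position, with its singular set missing $T_r\cup\kappa_r$, and form Papakyriakopoulos's tower of double covers of thin regular neighborhoods \cite[Sec.~3.1]{Hatcher}. The boundary of the top neighborhood is a union of spheres, whose total weight is twice that of $f$. The lift of $\partial P$ cuts one of them into two disks, and we take the lighter one. At each step down the tower, an embedded disk projects to one whose only singularities are double circles. The usual cut-and-paste removes these, using each piece at most once, so the weight does not increase. This proves the claim.

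Suppose $f$ has fewer passages than $P$ and no greater area. For $W$ large, the claim contradicts the minimality of $P$. So $\area(f)>\area(P)$, and the difference is even.
\end{proof}

A group is \emph{locally indicable} if each nontrivial finitely generated subgroup surjects to $\Z$. Such groups are torsion-free, and the class is closed under subgroups and free products. The fundamental group of a compact prime $3$--manifold with $b_1>0$ is locally indicable \cite{Howie82,HS}.

\begin{lemma}\label{lem:LI}
Let $W$ be a connected $3$--manifold with locally indicable fundamental group, and $Y\subset\Int W$ a compact, connected polyhedron. Then $\pi_1(Y)$ is locally indicable.
\end{lemma}

\begin{proof}
Cap off the boundary spheres of a regular neighborhood of $Y$. Then $\pi_1(Y)$ is the free product of the groups of the prime summands. A summand with $b_1=0$ is closed, and a once-punctured copy of it lies in $W$. Its group is thus a finitely generated free factor of $\pi_1(W)$ with finite abelianization, and so is trivial.
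\end{proof}

\section{Graphs of Intersection and Their Covers}\label{sec:Graphs}

In this section and the next, $\gamma_1,\gamma_2$ are disjoint spanning curves, $r_i$ is degenerate for $\gamma_i$, and $\Delta:=\Delta(r_1,r_2)\ge1$. Let $P$ (resp., $Q$) be an $r_1$--minimal (resp., $r_2$--minimal) disk bounded by $\gamma_1$ (resp., $\gamma_2$). Every definition and statement below has a counterpart with $P$ and $Q$ interchanged, which we use freely.

\subsection{Blocks, pockets, and uniform faces}

Regarding $B$ as a small neighborhood of $\kappa_{r_1}$, we isotope $P$ to meet $B$ in parallel disks of slope $r_1$, one for each passage. These disks are the \emph{vertices} of $P$. There is at least one, since $r_1$ is degenerate. We do the same for $Q$. The \emph{area} of a subset of $P$ or $Q$ is the number of points of $T$ in it.

View $S$ as the quotient of a flat torus by $-1$, and arrange that the boundaries of the vertices are images of straight lines. Then $\partial u$ and $\partial v$ meet in $2\Delta$ points, for all vertices $u$ of $P$ and $v$ of $Q$. The arc components of $P\cap Q\cap X$ are the \emph{edges}. Each endpoint of an edge lies in some $\partial u\cap\partial v$, and we say that it has \emph{type} $(u,v)$. Closed components of $P\cap Q\cap X$ are not edges.

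\begin{definition}
A \emph{block}, $\beta=(I,J)$, consists of nonempty sets of vertices of $P$ and $Q$, respectively, such that an edge with one endpoint of type in $I\times J$ has both endpoints of type in $I\times J$. These edges are the \emph{edges of $\beta$}. The \emph{full block} consists of all the vertices.

The vertices in $I$ and the edges of $\beta$ form a graph $G_P(\beta)\subset P$. The components of its complement are its \emph{faces}, and the one containing $\partial P$ is the \emph{outer face}. A \emph{pocket} is a face that is an open disk. A pocket is \emph{marked} if it contains a vertex of $P$ (necessarily not in $I$).
\end{definition}

Fix a block with $I=\{u_1,\ldots,u_p\}$, numbered in order across $B$, and $|J|=q$. It has $\Delta pq$ edges. From the flat picture we see:
\begin{itemize}
\item The curves $\partial u_i$ cut $S$ into $p-1$ annuli and two twice-punctured \emph{end disks}. For $v\in J$, each arc of $\partial v$ in an annulus crosses the annulus, and each arc in an end disk separates its two punctures.
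\item The boundaries of the vertices in $I\cup J$ cut $S$ into \emph{cells}. Four cells are once-punctured bigons, and the rest are unpunctured quadrilaterals.
\end{itemize}

Coorient the $\partial u_i$ coherently, in the direction of increasing $i$. Orient $Q$, and orient each $\partial v$ as part of the boundary of $Q\cap X$. A point of $\partial u_i\cap\partial v$ has \emph{class} $i\in\Z/2p$ if $\partial v$ crosses $\partial u_i$ positively there, and class $1-i$ otherwise. Along $\partial v$ the class increases by one at each step, running through $\Z/2p$ a total of $\Delta$ times. The two endpoints of an edge are intersections of $\partial(P\cap X)$ and $\partial(Q\cap X)$ of opposite sign. This gives the \emph{parity rule}: the endpoints of an edge have different classes.

A \emph{corner} of $G_Q(\beta)$ is an arc of some $\partial v$ between consecutive endpoints. It has class $k$ if it runs from class $k$ to class $k+1$. Corners of class $0$ and $p$ lie in the end disks, and we call them \emph{end corners}. The corners of any other fixed class all cross one annulus in the same direction.

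\begin{definition}
A pocket is \emph{uniform} if all its corners have the same class. Its \emph{length} is its number of corners. When the graph is connected, we also apply these terms to the outer face, capped off by a disk.
\end{definition}

A loop of the full graph in $Q$, together with an arc on the boundary of its vertex, cuts off a unique disk in $Q$ not containing that vertex. We call this a \emph{loop disk}. The following count is a form of Klyachko's car-crash argument \cite{Klyachko}, with $\Delta$ cars on each vertex.

\begin{lemma}\label{lem:Count}
\begin{enumerate}
\item If $G_Q(\beta)$ is connected, it has at least $(\Delta-1)q+2$ uniform faces.
\item A loop disk in $Q$ containing $q'$ vertices contains at least $(\Delta-1)q'+1$ uniform pockets of the full block.
\end{enumerate}
\end{lemma}

\begin{proof}
Traverse the boundary of a face $f$ in the direction given by the orientation of $Q$. Each corner raises the class by one. By the parity rule, each side lowers it by a \emph{drop} $d\in\{1,\ldots,2p-1\}$. Hence
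\[n(f):=\frac1{2p}\sum_{\text{sides of }f}(d-1)\]
is a nonnegative integer, and a disk face with $n(f)=0$ is uniform. The drops on the two sides of an edge sum to $2p$.

For (1), cap off $Q$ and let $E$ be the number of edges. There are $2\Delta pq$ corners, so $\sum n(f)=E-\Delta q$. There are $2-q+E$ faces, and the bound follows.

For (2), let $E$ be the number of edges inside the loop disk, $d_0<2p$ the drop on the inner side of the loop, and $m_0\ge1$ the number of corners of the disk at the vertex of the loop. Summing over faces in the disk gives the integer
\[\sum n(f)=E-\Delta q'+\frac{d_0-m_0}{2p}\le E-\Delta q'.\]
Since $\sum\chi(f)=1-q'+E$, we have $\sum(\chi(f)-n(f))\ge(\Delta-1)q'+1$. A term of this sum is positive only for a uniform pocket, and then equals $1$.
\end{proof}

\subsection{Towers of infinite cyclic covers}

To a block $\beta=(I,J)$ we associate an abstract polyhedron, $Z_\beta$. Begin with the disjoint union of
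\[B,\qquad P-\bigcup_{u\in I}\Int u,\qquad Q-\bigcup_{v\in J}\Int v.\]
Attach the two surfaces to $B$ along the curves $\partial u,\partial v$, and to each other along the edges of $\beta$. Then $Z_\beta$ contains copies of the disks $P$ and $Q$, in which the vertices outside $I\cup J$ no longer meet $B$.

\begin{definition}
A block $\beta$ is \emph{tame} if $Z_\beta$ embeds in the interior of a $3$--manifold with locally indicable fundamental group.
\end{definition}

In such an embedding $P$ and $Q$ cross along each edge, since they do so at its endpoints.

\begin{lemma}\label{lem:FullTame}
The full block is tame.
\end{lemma}

\begin{proof}
The polyhedron $Y=B\cup P\cup Q\subset S^3$ is obtained from $Z_\beta$ by identifying the two copies of each closed component of $P\cap Q\cap X$. Take $Z_\beta\times\Z$, and glue each such circle in $P\times\{n\}$ to its copy in $Q\times\{n+1\}$. This is a covering space of $Y$ containing $Z_\beta$. It extends to a covering of a regular neighborhood of $Y$, whose group is locally indicable by Lemma \ref{lem:LI}.
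\end{proof}

\begin{definition}
A \emph{height function} on $\beta=(I,J)$ is a map $h\colon I\amalg J\to\Z$ such that $h(u)-h(v)=h(u')-h(v')$ whenever $(u,v),(u',v')$ are the types of the endpoints of an edge of $\beta$. It is \emph{trivial} if it is constant on $I$ and constant on $J$.
\end{definition}

A height function determines a $\Z$--cover of $Z_\beta$, built from copies $B_n,P_n,Q_n$, $n\in\Z$. The vertex $u$ of $P_n$ lies in $B_{n+h(u)}$, and the vertex $v$ of $Q_n$ lies in $B_{n+h(v)}$. An edge of $P_n$ with an endpoint of type $(u,v)$ is glued to $Q_{n+h(u)-h(v)}$. Since $B$, $P$, and $Q$ are simply connected, every $\Z$--cover of $Z_\beta$ arises in this way. A trivial height function gives the trivial cover.

\begin{lemma}\label{lem:Child}
Let $h$ be a height function on a tame block $\beta=(I,J)$. Let $F$ be either $\Int P$ or a pocket in $P$ of a block $(I_0,J_0)$ with $I_0\subset I$, $J_0\subset J$. Suppose that $F$ contains vertices of $I$, and let $c$ be their least height. In the second case, suppose also that $h>c$ on $I_0$. Put $d=\max_Jh$ and
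\[I'=\{u\in I\,|\,u\subset F,\ h(u)=c\},\qquad J'=\{v\in J\,|\,h(v)=d\}.\]
Then $\beta'=(I',J')$ is a tame block, and $G_P(\beta')\subset F$.
\end{lemma}

\begin{proof}
An edge of $\beta$ meeting $F$ has its interior in $F$, and ends on vertices that lie in $F$ or belong to $I_0$. So the type $(u,v)$ of either endpoint satisfies $h(u)-h(v)\ge c-d$, with equality exactly when $(u,v)\in I'\times J'$. Equality at one endpoint implies equality at the other. Thus $\beta'$ is a block, with $G_P(\beta')\subset F$.

Choose a closed disk $P'\subset F$ whose interior contains $G_P(\beta')$ and all vertices lying in $F$. In the cover determined by $h$, consider
\[B_0\cup P'_{-c}\cup Q_{-d}.\]
The disk $P'_{-c}$ meets only balls $B_n$ with $n\ge0$, and meets $B_0$ in the vertices $I'$. The disk $Q_{-d}$ meets only balls $B_n$ with $n\le0$, and meets $B_0$ in the vertices $J'$. By the first paragraph, outside the balls the two disks meet exactly in the edges of $\beta'$. So this union is homeomorphic to $Z_{\beta'}$. It lies in a cover of a regular neighborhood of $Z_\beta$, whose group is locally indicable by Lemma \ref{lem:LI}.
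\end{proof}

\begin{definition}
We call $\beta'$ a \emph{child} of $\beta$ if it is obtained as in Lemma \ref{lem:Child}, possibly with $P$ and $Q$ interchanged. Let $\cB$ consist of the full block and all its descendants. A block in $\cB$ is \emph{terminal} if all its height functions are trivial.
\end{definition}

Every block in $\cB$ is tame. A nontrivial height function, with $F=\Int P$, yields a child with fewer vertices. So every block in $\cB$ contains a terminal block.

\begin{lemma}\label{lem:Terminal}
If $\beta$ is terminal, then $Z_\beta$ is simply connected, and $G_P(\beta)$ and $G_Q(\beta)$ are connected.
\end{lemma}

\begin{proof}
The group $\pi_1(Z_\beta)$ is finitely generated and locally indicable, and it does not surject to $\Z$. Hence it is trivial. The function equal to $1$ on the vertices of one component of $G_P(\beta)$, and to $0$ on the rest of $I\amalg J$, is a height function. It must be trivial, so there is only one component.
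\end{proof}

The next proposition allows us to restart the tower inside any marked pocket.

\begin{proposition}\label{prop:Descent}
Let $F\subset P$ be a marked pocket of $\beta\in\cB$. Then there is a terminal block whose graph in $P$ lies in $F$, and whose pockets in $P$ are all unmarked and contained in $F$.
\end{proposition}

\begin{proof}
We first find some block in $\cB$ whose graph lies in $F$, by induction on the number of generations from the full block to $\beta=(I,J)$. The full block has no marked pockets. So let $\beta$ be a child of $\beta^-=(I^-,J^-)$, defined using $h$. Then $h$ has a constant value, $c$, on $I$. Moreover, no pocket of $\beta$ in $P$ contains a vertex of $I^-$ of height $c$. Indeed, $I$ consists of all such vertices in an open disk (possibly $\Int P$) containing $G_P(\beta)$, and this disk also contains the pockets.

If $F$ contains a vertex of $I^-$, we may therefore assume that its height is less than $c$, after replacing $h$ by $-h$ if necessary. Lemma \ref{lem:Child} then provides a child of $\beta^-$ with graph in $F$. If $F$ contains no vertex of $I^-$, the edges of $\beta^-$ cut $F$ into pockets of $\beta^-$. One of them is marked, and the inductive hypothesis applies to it.

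Now pass to a terminal block contained in the one just found. Its graph lies in the open disk $F$, hence so do its pockets. Each of these contains fewer vertices than $F$. If one is marked, we repeat the argument there, and the process must stop.
\end{proof}

\section{Degenerate Slopes}\label{sec:Degenerate}

We have shown how to find blocks $\beta$ for which $Z_\beta$ is simply connected. We now play the many uniform faces of such a block against the minimality of $P$ and $Q$.

\subsection{Statement of theorem}

\begin{theorem}\label{thm:Distance}
Let $(M,B,T)$ be as in Notation \ref{not:Setup}, and let $\gamma_1,\gamma_2\subset\partial M$ be spanning curves that are disjoint or equal. If $r_i$ is degenerate for $\gamma_i$, $i=1,2$, then $\Delta(r_1,r_2)\le1$.
\end{theorem}

If $\gamma_1=\gamma_2$, we replace $\gamma_2$ by a parallel copy. We are then in the setting of Section \ref{sec:Graphs}.

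\subsection{Pockets of area zero}

\begin{lemma}\label{lem:Zero}
Let $f\subset Q$ be an unmarked uniform pocket of $\beta\in\cB$, of area zero. Then its corners are end corners, its length is even, and $P$ contains a loop disk of area zero.
\end{lemma}

\begin{proof}
Let $k$ be the length of $f$. Since $f$ is unmarked, it lies in $X$, and it misses $T_{r_1}\cup\kappa_{r_1}$.

Suppose the corners cross the annulus $A$ between $\partial u_i$ and $\partial u_{i+1}$. Let $H$ be the part of $B$ between $u_i$ and $u_{i+1}$. The subpolyhedron $P\cup H\cup f$ of $Z_\beta$ has fundamental group $\Z/k$, so $k=1$ by Lemma \ref{lem:LI}. Thus $f$ is bounded by one corner and one edge, $e$, which joins $u_i$ to $u_{i+1}$. The corner crosses $\partial u_i$ and $\partial u_{i+1}$ in the same direction, and the endpoints of $e$ have opposite signs. Hence these two curves, oriented from $P$, are oppositely oriented in $A$. It follows that the boundary of a neighborhood of $u_i\cup e\cup u_{i+1}$ in $P$ can be contracted across two copies of $f$ and the disk obtained by cutting $A$ along the corner. This gives a singular disk for $\gamma_1$ with the area of $P$ and two fewer passages, contradicting Lemma \ref{lem:Dehn}.

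So the corners are disjoint arcs in one end disk, $E$, bounded by $\partial u$, say. The edges of $f$ are loops at $u$. They are distinct, since the two corners at an endpoint of an edge have different classes. Let $P'$ be the singular disk obtained from $P$ by replacing $u$ with $E$. It has area $\area(P)+2$ and one fewer passage. The edges and corners of $f$ form a simple closed curve in the domain of $P'$, bounding a subdisk $\delta$. Replacing $\delta$ by $f$ gives a singular disk of area $\area(P)+2-\area(\delta)$, with fewer passages than $P$. By Lemma \ref{lem:Dehn}, $\area(\delta)=0$.

The corners cut $E$ into two punctured disks and some rectangles, so $\delta\cap E$ is a union of rectangles. Each corner borders exactly one of them, hence $k$ is even. These rectangles divide $\delta$ in the pattern of a tree, in which they have valence two. A leaf of the tree is bounded by one edge and one arc of $\partial u$. It is a loop disk of area zero.
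\end{proof}

\begin{proposition}\label{prop:NoZero}
If $\Delta\ge2$, then every loop disk in $P$ or $Q$ has positive area.
\end{proposition}

\begin{proof}
We work with the full block. Suppose that $Q$ contains a loop disk of area zero, and choose an innermost one, $D$. No edge inside $D$ is a loop of $Q$. The number, $q'$, of vertices in $D$ is positive, since otherwise $D$ is a uniform pocket of length one, contrary to Lemma \ref{lem:Zero}.

By Lemma \ref{lem:Count}, $D$ contains $U\ge(\Delta-1)q'+1$ uniform pockets. By Lemma \ref{lem:Zero}, they have end corners and even length. Write $U=U_2+U_4$, where $U_2$ counts the bigons and $U_4$ those of length at least four. The same lemma shows that $P$ also has a loop disk of area zero. By the argument just given, an innermost one contains a vertex, $u$, and \emph{no edge is a loop at $u$}.

Divide the edges inside $D$ into \emph{families}: maximal sequences in which consecutive edges cobound a bigon pocket. Let $R$ be the number of families. The faces in $D$ other than bigon pockets have total Euler characteristic $1-q'+R$, and they have $2R+1$ sides in all. Those that are disks have at least three sides, because there are no loops inside $D$. Hence $2R+1\ge3(1-q'+R)+U_4$, that is,
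\begin{equation}\label{eqn:Upper}
R\le3q'-2-U_4.
\end{equation}

As we move through a family, the class rises by one at one end and falls by one at the other. So the sum, $s\in\Z/2p$, of the classes at the two ends of an edge is constant on the family. By the parity rule, an edge is a loop of $P$ exactly when $s=1$. Call the family \emph{level} in this case.

A uniform bigon has corners of class $0$ or $p$, so it lies in a level family. No family contains two uniform bigons. Otherwise the endpoints between them would run from one end disk to the other, and one edge of the family would be a loop at $u$. So there are at least $U_2$ level families.

In a family that is not level, no class occurs twice among the endpoints. For if one class occurred at both ends of the family, then halfway between the two occurrences we would find either a uniform bigon or an edge violating the parity rule. If a class occurred twice at one end, then all classes would occur at that end, and we would be in the previous case. Since $u$ accounts for two classes, such a family has at most two edges ending on $u$. At least $2\Delta q'$ edges in $D$ end on $u$, and none is in a level family. Therefore
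\begin{equation}\label{eqn:Lower}
R\ge U_2+\Delta q'.
\end{equation}
Together, \eqref{eqn:Upper} and \eqref{eqn:Lower} give $3q'-2\ge U+\Delta q'\ge(2\Delta-1)q'+1$, which is false for $\Delta\ge2$.
\end{proof}

\begin{corollary}\label{cor:Positive}
If $\Delta\ge2$, then every uniform pocket of a block in $\cB$ has positive area.
\end{corollary}

\begin{proof}
For unmarked pockets, combine Lemma \ref{lem:Zero} and Proposition \ref{prop:NoZero}. Inside a marked pocket, Proposition \ref{prop:Descent} provides the graph of a terminal block with unmarked pockets. This graph has at least two uniform faces, by Lemmas \ref{lem:Terminal} and \ref{lem:Count}. One of them is a pocket, and it has positive area.
\end{proof}

\subsection{Proof of the distance bound}

\begin{proof}[Proof of Theorem \ref{thm:Distance}]
Suppose $\Delta\ge2$.

\smallskip\noindent\emph{Choosing a block.} After possibly interchanging $P$ and $Q$, there is a terminal block $\beta=(I,J)$ such that:
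\begin{enumerate}
\item[(a)] every pocket of $\beta$ in $Q$ is unmarked, and
\item[(b)] each marked pocket of $\beta$ in $P$ has area at least the total area of the pockets of $\beta$ in $Q$.
\end{enumerate}
If no terminal block has a marked pocket, any terminal block will do. Otherwise choose a marked pocket of least area, among all terminal blocks and both disks. We may assume that it lies in $Q$, and Proposition \ref{prop:Descent}, applied to it, gives $\beta$. Put $p=|I|$ and $q=|J|$.

\smallskip\noindent\emph{Regions.} Embed $Z_\beta$ in a $3$--manifold, take a regular neighborhood, and extend $P$ and $Q$ by collars to its boundary. Attach $2$--handles along $\partial P$ and $\partial Q$, completing the disks to spheres $\widehat P,\widehat Q$. The result is a regular neighborhood, $N$, of $B\cup\widehat P\cup\widehat Q$. By Lemma \ref{lem:Terminal}, $N$ is simply connected. Hence $\widehat P$ and $\widehat Q$ each separate $N$, and the components of $\partial N$, which we call \emph{regions}, are spheres.

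The two graphs are connected, so their faces are the pockets and the two capped outer faces, $f_P\subset\widehat P$ and $f_Q\subset\widehat Q$. The surface $\partial N$ is tiled by one copy of each cell of $S$ and two copies of each face, one on either side of it. Thus each region carries a graph whose vertices are its cells and whose faces are disks. Its edges are copies of edges of $\beta$, and a cell has valence four or two according as it is a quadrilateral or a bigon. If a region has $V$ cells, of which $c$ are bigons, Euler's formula shows that
\begin{equation}\label{eqn:Faces}
\text{the region has }2+V-c\text{ faces.}
\end{equation}

Call the side of $\widehat P$ containing $f_Q$ its \emph{near} side, and likewise the side of $\widehat Q$ containing $f_P$. Call a region \emph{mixed} if it lies on the near side of exactly one of the two spheres. Exactly one of the two copies of each face lies in a mixed region. Let $\Omega_P$ (resp., $\Omega_Q$) be the mixed region containing a copy of $f_P$ (resp., $f_Q$). The first is on the near side of $\widehat Q$ and the second is on the near side of $\widehat P$, so they are distinct. We call the other mixed regions \emph{extra}.

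Two of the four copies of each edge lie in mixed regions, for a total of $2\Delta pq$. The mixed regions contain $(2-p+\Delta pq)+(2-q+\Delta pq)$ faces. Summing Euler's formula, we obtain
\begin{equation}\label{eqn:Cells}
\sum_{\Omega\text{ mixed}}\bigl(V(\Omega)-2\bigr)=p+q-4.
\end{equation}

\smallskip\noindent\emph{Comparing areas.} Let $a_P,a_Q,a_0$ be the total areas of the pockets of $\beta$ in $P$ that appear in $\Omega_P$, in $\Omega_Q$, and in extra regions, respectively. Define $b_P,b_Q,b_0$ in the same way from the pockets in $Q$. Let $c_P,c_Q$ be the numbers of bigon cells in $\Omega_P,\Omega_Q$, so that $c_P+c_Q\le4$.

Remove the cap of $f_P$ from the sphere $\Omega_P$, and map each remaining face and cell to its original position in $M$. This is a singular disk for $\gamma_1$. We measure it against $T_{r_1}\cup\kappa_{r_1}$. Its cells lie in $X$, and by (a) so do its faces from $Q$. It uses each face from $P$ at most once, and it omits the vertices in $I$. So it has fewer passages than $P$. Its area is $\area(f_P)+a_P+b_P+c_P$, while $\area(P)=\area(f_P)+a_P+a_Q+a_0$. Lemma \ref{lem:Dehn} gives
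\begin{equation}\label{eqn:AreaP}
b_P+c_P\ge a_Q+a_0+2.
\end{equation}

If no pocket of $P$ appearing in $\Omega_Q$ is marked, the same argument applies to $\Omega_Q$ and gives $a_Q+c_Q\ge b_P+b_0+2$. If one is marked, then (b) gives $a_Q\ge b_P+b_0$. In either case, \eqref{eqn:AreaP} yields
\begin{equation}\label{eqn:Extra}
a_0+b_0\le c_P+c_Q-2\le2.
\end{equation}

\smallskip\noindent\emph{Counting uniform faces.} The faces of the extra regions are pockets. By Corollary \ref{cor:Positive}, at most $a_0+b_0$ of them are uniform. A region with a single cell has two faces of length one, and these are uniform. So by \eqref{eqn:Extra}, at most one extra region has a single cell. Now \eqref{eqn:Cells} gives
\[V(\Omega_P)+V(\Omega_Q)\le p+q+1,\]
and by \eqref{eqn:Faces} these two regions have at most $p+q+5-c_P-c_Q$ faces. Using \eqref{eqn:Extra} again, the total number of uniform faces of $G_P(\beta)$ and $G_Q(\beta)$ is at most
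\[(p+q+5-c_P-c_Q)+(a_0+b_0)\le p+q+3.\]
But by Lemma \ref{lem:Count}, it is at least $(\Delta-1)(p+q)+4\ge p+q+4$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The assumption $\Delta\ge2$ was used in Proposition \ref{prop:NoZero} and in the final count. Neither count gives a contradiction when $\Delta=1$.
\end{remark}

\section{The Wrapping Number under Local Moves}\label{sec:Moves}

We now deduce the results announced in the introduction.

\begin{theorem}(Crossing changes)\label{thm:Crossing}
Let $L_+,L_-\subset S^1\times D^2$ differ by a crossing change in a ball $B$. Then some meridional disk misses $B$ and meets $L_\pm$ in exactly $\max\{w(L_+),w(L_-)\}$ points. In particular, \eqref{eqn:Skein} holds.
\end{theorem}

\begin{proof}
Take $M=S^1\times D^2$, $T=L_+-\Int B$, and $\gamma$ a meridian. The slopes of the two crossings have distance $2$, so by Theorem \ref{thm:Distance} one of them is not degenerate. Hence $w_*(\gamma)=\max\{w(L_+),w(L_-)\}$. A disk realizing $w_*(\gamma)$ meets $L_0$ and $L_\infty$ in the same number of points.
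\end{proof}

\begin{theorem}(Resolving double points)\label{thm:Singular}
Let $G$ be a singular link in a handlebody, and let $\gamma_1,\ldots,\gamma_m$ be disjoint meridians of the handlebody. Then the double points of $G$ can be resolved into crossings so that the resulting link, $L$, satisfies $w(L,\gamma_i)=w(G,\gamma_i)$ for every $i$.
\end{theorem}

\begin{proof}
Embed the handlebody in $S^3$. Let $B$ be a small ball about one double point, let $M$ be the complement in the handlebody of small open balls about the others, and let $T=G\cap X$. This is an instance of Notation \ref{not:Setup}, and $w_*(\gamma_i)=w(G,\gamma_i)$. Theorem \ref{thm:Distance}, applied to all pairs $\gamma_i,\gamma_j$, shows that one of the two crossings in $B$ is degenerate for none of the curves. Resolve the double point in that way, and proceed by induction.
\end{proof}

\subsection{Twist families and annular Khovanov homology}

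Let $L_j$, $j\in\Z\cup\{\infty\}$, be a twist family supported in a ball $B$, as in the introduction. The slopes of $L_m$ and $L_n$ have distance $|m-n|$ for $m,n\in\Z$. Write $\AKh(L;k)$ for the summand in annular grading $k$. The following lemma is a standard consequence of Khovanov's computation for a twist region \cite[Sec.~6.2]{Khovanov}. See \cite{KLMWZ} for finer results of this kind for Conway tangles.

\begin{lemma}\label{lem:Vanish}
Fix $k$. If $\AKh(L_j;k)=0$ for two values of $j\in\Z\cup\{\infty\}$, then it vanishes for all $j$.
\end{lemma}

\begin{proof}
Put $H=\AKh(L_\infty;k)$. If $H=0$, the skein exact sequence shows that the groups $\AKh(L_n;k)$, $n\in\Z$, are all isomorphic, and we are done. So suppose that $H\ne0$ and that $\AKh(L_m;k)=\AKh(L_n;k)=0$, with $\ell=|m-n|>0$.

For one handedness, the complex of $\ell$ half-twists in Bar-Natan's category \cite{BN} is homotopy equivalent, up to an overall shift, to
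\[\mathbf 1\longrightarrow e\{1\}\longrightarrow e\{3\}\longrightarrow\cdots\longrightarrow e\{2\ell-1\}.\]
Here $\mathbf 1$ is the identity tangle, $e$ is the cap--cup tangle, and braces denote quantum grading shifts. One of $L_m,L_n$ is obtained from the other by inserting this tangle. So the subcomplex formed by the terms $e\{2t-1\}$ is acyclic in annular grading $k$. Filtering it by $t$ gives a spectral sequence with first page $\bigoplus_tH\{2t-1\}$, whose differentials raise $t$ and preserve the quantum grading. A nonzero class of least quantum grading in $H\{1\}$ therefore survives, a contradiction.
\end{proof}

Applied to $L_{\pm1}$ and all $k>\max\{w(L_1),w(L_{-1})\}$, the lemma shows that the conjecture \eqref{eqn:Conj} implies \eqref{eqn:Skein}. With Theorem \ref{thm:Distance} available, we can use it in the other direction.

\begin{theorem}(Twisting)\label{thm:Twist}
Let $L_j$, $j\in\Z\cup\{\infty\}$, be a twist family, and let $m,n$ be integers with $|m-n|\ge2$.
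\begin{enumerate}
\item If \eqref{eqn:Conj} holds for $L_m$ and $L_n$, then it holds for $L_j$ for all but at most one $j$.
\item If $w(L_m)<w(L_n)$ and \eqref{eqn:Conj} holds for $L_n$, then it holds for every $L_j$ with $j\ne m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=w_*(\gamma)$, where $\gamma$ is a meridian. By Theorem \ref{thm:Distance}, $k=\max\{w(L_m),w(L_n)\}$. In either case, then, one of $\AKh(L_m;k)$ and $\AKh(L_n;k)$ is nonzero. By Lemma \ref{lem:Vanish}, $\AKh(L_j;k)\ne0$ for all but at most one $j$. For these $j$,
\[k\le\deg\AKh(L_j)\le w(L_j)\le k.\]
In case (2), $\AKh(L_m;k)=0$, so the exceptional value is $m$.
\end{proof}

\end{document}
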